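\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{{\cal G}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\begin{document}

\title{Disordered itinerant quantum ferromagnets:\\
The complete logarithmic corrections to scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coupled integral equations for the ferromagnetic quantum phase transition of disordered itinerant electrons are solved for $2<d<4$ with a relative error that vanishes at the transition. Earlier work fixed only the leading, log-normal, part of the corrections to power-law scaling. All remaining logarithmic factors are determined here. They involve a universal number that is obtained in closed form and equals $4/\pi^2$ in $d=3$. The critical amplitude is found to be a periodic function of a doubly logarithmic variable. For weak disorder this function is calculated and shown not to be constant, the solution is proved to be unique, and it is given explicitly at all frequencies. Consequences for the correlation length, the specific heat, the Wilson ratio, and the tunneling density of states are derived.
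\end{abstract}
\maketitle

\section{Introduction}
\label{sec:I}

Belitz, Kirkpatrick, Mercaldo, and Sessions \cite{BKMS}, in a paper to be called BKMS, reduced the zero-temperature ferromagnetic transition of disordered itinerant electrons to two coupled integral equations for the heat and spin diffusion coefficients, $D$ and $D_s$. Here we determine the full asymptotic solution of these equations, with all errors controlled.

The theory of this transition began with Hertz \cite{Hertz}, who found mean-field behavior. Kirkpatrick and Belitz \cite{KB96} showed that diffusive particle-hole excitations change the exponents, and obtained a Gaussian fixed point with a logarithmically divergent specific heat coefficient. BKMS then included the operators that are marginal at this fixed point. Their resummation to all orders reproduced equations that had been derived and analyzed a decade earlier \cite{IFS}. The solution they quote is $D^0/D(\Omega)=g(\ln(1/\Omega\tau))$, with
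\begin{equation}
g(x)=\sum_{n=0}^\infty g_n(x),\qquad g_n(x)=\frac{(cx)^n}{n!}\,(2/d)^{n(n-1)/2},
\label{g}
\end{equation}
and for large $x$ they give $g(x)\propto\exp[\ln^2(cx)/2\ln(d/2)]$.

This solution is incomplete. As BKMS point out, it is insensitive to multiplicative powers of $x$, that is, to ordinary logarithmic corrections. These depend on the coefficient $c=c(d)$, which was not evaluated. A later numerical study of the pre-asymptotic region \cite{KB14} notes that $c(d)$ had not been determined analytically. Subsequent treatments have kept the leading log-normal form \cite{KB15,RMP}; Ref.~\cite{KB26} gives a recent account of the wider context.

Our purpose is to close this gap. We prove that, for any disorder strength, the critical solution obeys
\begin{equation}
\frac{D^0}{D(i\Omega)}=\frac{e^{w}\,(d/2)^{w(w+1)/2}}{\sqrt{2\pi w}}\;P(w)\,[1+o(1)]\qquad(\Omega\to0).
\label{main}
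\end{equation}
Here $P$ is positive and continuous with period one, and
\begin{equation}
w\,(d/2)^w=c\,\ln\frac1\Omega,\qquad
c=\frac{3(d-2)\,\Gamma(d)}{4d\,\Gamma(d/2)^3\,\Gamma(2-d/2)}.
\label{c}
\end{equation}
We obtain the static spin susceptibility, the correlation length, and the zero-temperature specific heat coefficient to the same accuracy. For weak disorder we also calculate $P$ and show that the ratio of the true solution to Eq.~(\ref{g}) has no limit.

The series (\ref{g}) solves the linear equation $g'(x)=c\,g(2x/d)$. The asymptotics of that equation, including a periodic factor, are due to Mahler, de Bruijn, and Kato and McLeod \cite{pantograph}; see also Ref.~\cite{DGT}. Our contribution concerns the nonlinear, frequency-dependent equations of the ferromagnet, to which those results do not directly apply. We take the equations themselves from BKMS and do not reexamine their derivation.

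The plan of the paper is the following. Section~\ref{sec:II} bounds the solution from both sides by means of a linear delay equation and determines its behavior at criticality. Section~\ref{sec:III} treats observables near the transition, and Sec.~\ref{sec:IV} discusses the results and their limitations. Four appendices contain the supporting estimates.

\section{Integral equations, and their asymptotic solution}
\label{sec:II}

\subsection{The equations}

Let $\Sigma(\Omega)=\Omega/D(i\Omega)$. At $T=0$ and on the imaginary frequency axis, Eqs.~(2.13) of BKMS are
\begin{subequations}
\label{orig}
\begin{align}
D_s(k,i\Omega)&=D_s^0+ak^2-\frac G2\int_0^{D^0\Lambda^2}\!\!d\omega\int\!\frac{d^dp}{(2\pi)^d}\,
\frac{1}{p^2+\Sigma(\omega)}\,\frac1{({\bf p}+{\bf k})^2+\Sigma(\omega+\Omega)},\\
\Sigma(\Omega)&=\frac{\Omega}{D^0}+\frac{3G}8\int_0^\Omega d\omega\int_{p<\Lambda}\frac{d^dp}{(2\pi)^d}\,
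\frac1{\omega+p^2D_s(p,i\omega)}.
\end{align}
\end{subequations}
$G$ is proportional to the resistivity, and $D^0$ and $D_s^0$ are bare diffusion coefficients. We have cut off the two ultraviolet divergent integrals, and we have kept the bare gradient term $a\ge0$, which BKMS set to zero.

We choose units with $\Lambda=D^0=1$ and write
\begin{equation}
\lambda=d/2,\qquad\theta=\lambda-1,\qquad\mu=2-\lambda,\qquad L=\ln\lambda .
\end{equation}
For $2<d<4$ both $\theta$ and $\mu$ lie in $(0,1)$. Put $s=k^2\le1$, $U(s,\omega)=D_s(k,i\omega)$, and $h=d\Sigma/d\omega$. After the two diffusion propagators are combined with a Feynman parameter $u$, Eqs.~(\ref{orig}) become
\begin{subequations}
\label{eqs}
\begin{align}
h(\omega)&=1+c\lambda\epsilon\int_0^1\frac{s^\theta\,ds}{\omega+sU(s,\omega)},
\label{eqh}\\
U(s,\omega)&=t+as+\epsilon b\int_0^1d\nu\int_0^1du\;J(\Sigma(\nu),E),
\label{eqU}
\end{align}
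\end{subequations}
where
\begin{equation}
J(S,E)=S^{-\mu}-(S+E)^{-\mu},\qquad E=u(1-u)s+u\,[\Sigma(\nu+\omega)-\Sigma(\nu)].
\end{equation}
The constants are
\begin{equation}
b=\frac{\theta\,\Gamma(d)}{\Gamma(\lambda)^2},\qquad
\epsilon b=\frac{G\,\Gamma(\mu)}{2(4\pi)^\lambda},\qquad
c\lambda\epsilon=\frac{3G}{8(4\pi)^\lambda\,\Gamma(\lambda)}.
\label{consts}
\end{equation}
The disorder cancels from $c$, which takes the value given in Eq.~(\ref{c}). In $d=3$ one has $\epsilon=G\Lambda/64$ and $c=4/\pi^2$. As in BKMS, the distance from criticality is $t=D_s(0,0)$. It is related to the bare parameter by
\begin{equation}
D_s^0=t+\epsilon b\int_0^1d\nu\,\Sigma(\nu)^{-\mu}.
\label{bare}
\end{equation}

By a solution we mean a function $h\ge1$, integrable at $\omega=0$, that satisfies Eqs.~(\ref{eqs}) for given $t\ge0$. The symbol $\simeq$ means that the ratio of the two sides tends to one. $C$ and $\delta$ are positive constants that may change from line to line. Unless $\epsilon$ and $a$ are said to be fixed, they depend only on $d$ and on an arbitrary upper bound for $\epsilon$.

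\subsection{Reduction to a delay equation}
\label{sec:IIB}

The mechanism behind the series (\ref{g}) of Ref.~\cite{IFS} is the presence of two time scales. The spin diffusion coefficient at wavenumber $k$ probes $h$ at frequencies near $k^2$, while $h(\omega)$ collects paramagnons with $k\gtrsim\omega^{1/d}$. Hence $h(\omega)$ is determined by $h$ at frequencies above $\omega^{2/d}$. We now turn this observation into inequalities.

\subsubsection{Logarithmic variables, and a priori bounds}

Define
\begin{equation}
X_0=\frac1\theta\ln\frac1\epsilon,\qquad X_1=X_0+\frac1\mu\ln\Big(1+\frac a\epsilon\Big),\qquad Y_t=\frac1\theta\ln\frac1t,
\end{equation}
with $Y_t=\infty$ at criticality. We use the variables $X=X_0+\ln(1/\omega)$ and $Y=X_0+\ln(1/s)$, and we write the static spin diffusion coefficient as
\begin{equation}
U(s,0)=t+\epsilon s^\theta/W(Y).
\label{W}
\end{equation}
Let $H(X)$ be the right-hand side of Eq.~(\ref{eqh}) with $U(s,\omega)$ replaced by $U(s,0)$,
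\begin{equation}
H(X)=1+c\lambda\int_{X_0}^\infty\frac{dY}{e^{\lambda Y-X}+e^{\theta(Y-Y_t)}+1/W(Y)}.
\label{H}
\end{equation}
$H$ is an increasing function of $X$.

Appendix~\ref{app:A} shows that a solution exists for all $\epsilon$, $a$, and $t$, and that every solution obeys
\begin{equation}
\ln H(X),\quad\ln W(X),\quad\ln[\Sigma(\omega)/\omega]\ \le\ C\ln^2X\qquad(X\ge2).
\label{apriori}
\end{equation}
Appendix~\ref{app:B} shows that the frequency dependence of $U$ gives only a power-law correction,
\begin{equation}
0\le H(X)-h(\omega)\le Ce^{-\delta X}\qquad(\omega\le1).
\label{static}
\end{equation}
No scaling ansatz enters these estimates.

\subsubsection{The spin diffusion coefficient}

In Eq.~(\ref{eqU}) at $\omega=0$ we substitute $\Sigma(\nu)=s\sigma$. This gives the identity
\begin{equation}
\frac1{W(Y)}=\frac a\epsilon\,s^\mu+\int_0^{\Sigma(1)/s}\frac{K(\sigma)\,d\sigma}{h(\nu)},\qquad
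K(\sigma)=b\int_0^1du\,J(\sigma,u(1-u)).
\label{avg}
\end{equation}
Since $\int_0^\infty J(\sigma,E)\,d\sigma=E^\theta/\theta$, our choice of $b$ makes $K$ a probability density. It obeys $K\le C\min(\sigma^{-\mu},\sigma^{-1-\mu})$, so its weight outside the window $|\ln\sigma|\le\sqrt Y/2$ is at most $Ce^{-\delta\sqrt Y}$.

The logarithmic variable that belongs to $\nu$ is $X'=Y-\ln\sigma+\ln[\Sigma(\nu)/\nu]$. Inside the window, Eq.~(\ref{apriori}) gives $|X'-Y|\le\sqrt Y$ for $Y\ge C$. With Eq.~(\ref{static}),
\begin{equation}
H(Y-\sqrt Y)-Ce^{-\delta Y}\le h(\nu)\le H(Y+\sqrt Y).
\label{window}
\end{equation}

Let $X_*$ exceed a sufficiently large constant and satisfy $X_*-\sqrt{X_*}\ge X_1$. For $Y\ge X_*$ the window lies inside the integration range, and the first term in Eq.~(\ref{avg}) is at most $e^{-\mu\sqrt Y}$. By Eq.~(\ref{apriori}) all of these errors remain much smaller than $1/Y$ after multiplication by $H$. Therefore
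\begin{equation}
(1-1/Y)\,H(Y-\sqrt Y)\le W(Y)\le(1+1/Y)\,H(Y+\sqrt Y)\qquad(Y\ge X_*).
\label{WH}
\end{equation}

\subsubsection{The heat diffusion coefficient}

For a lower bound, let $X\le\lambda Y_t$ and keep only the range $X_*\le Y\le X/\lambda-\sqrt X$ in Eq.~(\ref{H}). There the two exponentials, multiplied by $W$, add up to at most $2\exp(C\ln^2X-\theta\sqrt X)\le1/Y$. We insert Eq.~(\ref{WH}) and use $Y-\sqrt Y$ as the new integration variable, which gives
\begin{subequations}
\label{ineq}
\begin{equation}
H(X)\ge1+c\lambda\int_{X_*}^{X/\lambda-2\sqrt X}dY\,(1-2/Y)\,H(Y)\qquad(X\le\lambda Y_t).
\label{lower}
\end{equation}
Such integrals are understood to vanish if the upper limit lies below the lower one.

For an upper bound, the range $Y>X/\lambda+\sqrt X$ contributes at most $ce^{-\sqrt X}$. The range $Y<X_*$ contributes a bounded amount. In between we bound the integrand by $W$ and use $Y+\sqrt Y$ as the new variable. Thus
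\begin{equation}
H(X)\le\alpha+c\lambda\int_{X_-}^{X/\lambda+2\sqrt X}dY\,(1+2/Y)\,H(Y)\qquad(X\ge X_-),
\label{upper}
\end{equation}
\end{subequations}
with $X_-=X_*$ and a constant $\alpha$ that depends on $\epsilon$ and $a$, but not on $t$.

Both inequalities can be iterated, and the iteration terminates. The $n$th term is an integral over chains $X=Y_0>Y_1>\dots>Y_n$ with $Y_i\le Y_{i-1}/\lambda\mp2\sqrt{Y_{i-1}}$. The square roots can be removed by a change of variables. Let $\psi_\pm(Y)=Y\pm M\sqrt Y$ with $M=3/(\lambda^{-1/2}-\lambda^{-1})$. For large $Y$,
\begin{equation}
\psi_+(Y/\lambda-2\sqrt Y)\ge\psi_+(Y)/\lambda,\qquad
\psi_-(Y/\lambda+2\sqrt Y)\le\psi_-(Y)/\lambda .
\end{equation}
In the variables $Z_i=\psi_+(Y_i)$, the integration region for the lower bound therefore contains the simplex $\{Z_i\le Z_{i-1}/\lambda,\ Z_n\ge Z\}$ with $Z=\psi_+(X_*)$. In the variables $Z_i=\psi_-(Y_i)$, the region for the upper bound is contained in this simplex with $Z=\psi_-(X_-)$.

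The $Y_i$ decrease geometrically. Hence the Jacobians and the factors $1\mp2/Y_i$ multiply to $1+O(Y_n^{-1/2})$, uniformly in $n$. The simplex has volume $\lambda^{-n(n+1)/2}(Z_0-\lambda^nZ)_+^n/n!$, where $x_+=\max(x,0)$. In terms of
\begin{equation}
g(X;Z)=1+\sum_{n\ge1}\frac{c^n\lambda^{-n(n-1)/2}}{n!}\,(X-\lambda^nZ)_+^n,
\label{gZ}
\end{equation}
and using $\psi_-(X)\le X\le\psi_+(X)$, we obtain
\begin{equation}
\big(1-CX_*^{-1/2}\big)\,g(X;\psi_+(X_*))\le H(X)\le\alpha\,\big(1+CX_-^{-1/2}\big)\,g(X;\psi_-(X_-)).
\label{sandwich}
\end{equation}
The left inequality requires $X\le\lambda Y_t$. Note that $g(X;Z)\le g(X;0)=g(X)$.

\subsection{The linear delay equation}
\label{sec:IIC}

To sharpen Eq.~(\ref{sandwich}) we need an inhomogeneous version of the classical asymptotics \cite{pantograph}, with an error that is uniform in the inhomogeneity. Consider, for $X\ge0$,
\begin{equation}
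F=f+\cT F,\qquad(\cT F)(X)=c\lambda\int_0^{X/\lambda}F(Y)\,dY,
\end{equation}
and assume that
\begin{equation}
|f(X)|\le C\,g(\rho X)\qquad\text{for some }\rho<1.
\label{fbound}
\end{equation}
Define $w=w(X)$ by $w\lambda^w=cX$, so that $w\simeq\ln X/L$, and let
\begin{equation}
\Phi(X)=e^w\lambda^{w(w+1)/2}/\sqrt{2\pi w}.
\label{Phi}
\end{equation}
We claim that, uniformly for all $f$ that obey Eq.~(\ref{fbound}),
\begin{subequations}
\label{lin}
\begin{equation}
F(X)=\Phi(X)\,[P_f(w)+o(1)]\qquad(X\to\infty),
\end{equation}
where
\begin{equation}
P_f(w)=\sum_{j\in\mathbb Z-w}\lambda^{-j(j-1)/2}\;c\lambda^j\int_0^\infty dY\,e^{-c\lambda^jY}f(Y).
\end{equation}
\end{subequations}

To prove this, note that $\cT g_n=g_{n+1}$, so the only locally bounded solution is $F=\sum_n\cT^nf$. Induction gives, for $n\ge1$,
\begin{equation}
(\cT^nf)(X)=g_n(X)\int_0^{n/q}dY\,q\,(1-qY/n)^{n-1}f(Y),\qquad q=n\lambda^n/X .
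\label{Tn}
\end{equation}
Put $n=w+j$. Stirling's formula for $\Gamma(w+1)$ yields, uniformly in $n$,
\begin{equation}
\frac{g_n(X)}{\Phi(X)}\simeq\lambda^{-j(j-1)/2}\,\frac{w^j\,\Gamma(w+1)}{\Gamma(w+1+j)}.
\end{equation}
The last fraction tends to one for bounded $j$. It is at most $e$ for all $j\ge-w$, because $\ln\Gamma$ is convex and its slope at $w+1$ lies between $\ln w$ and $\ln(w+1)$. Equation (\ref{fbound}) then implies
\begin{equation}
|\cT^nf|\le C\sum_{m\ge0}\rho^mg_{n+m}\le C\,\Phi\sum_{m\ge0}\rho^m\lambda^{-(j+m)(j+m-1)/2}.
\label{dom}
\end{equation}
This is summable over $j$ with uniformly small tails, so it suffices to consider bounded $j$. Then $q=c\lambda^jn/w\simeq c\lambda^j$. The kernel in Eq.~(\ref{Tn}) approaches $qe^{-qY}$ and is bounded by $qe^{-qY/2}$. Since $g$ grows more slowly than any exponential, dominated convergence proves Eqs.~(\ref{lin}).

The same bounds show that $P_f$ is continuous, and that $P_{f_i}\to P_f$ uniformly if $f_i\to f$ pointwise subject to Eq.~(\ref{fbound}). By construction $P_f$ has period one.

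If $f$ is the unit step at $Y=Z$, then $F(X)=g(X;Z)$ for $X>Z$, and $P_f$ is the positive function
\begin{equation}
P(w;Z)=\sum_{j\in\mathbb Z-w}\lambda^{-j(j-1)/2}\exp(-c\lambda^jZ).
\label{PZ}
\end{equation}
In particular, $g/\Phi$ lies between two positive constants for large $X$. From Eq.~(\ref{Phi}), $d\ln\Phi/d\ln X=w+O(1)$, and hence for fixed $\rho>0$
\begin{equation}
g(\rho X)/g(X)=X^{(\ln\rho)/L+o(1)}.
\label{dil}
\end{equation}

\subsection{Solution at criticality}
\label{sec:IID}

Fix $\epsilon$ and $a$, and let $f=H-\cT H$. For large $X\le\lambda Y_t$, Eqs.~(\ref{ineq}) and (\ref{sandwich}) give
\begin{equation}
|f(X)|\le C\sqrt X\,H(X/\lambda+2\sqrt X)\le C\sqrt X\,g(\lambda^{-9/10}X)\le C\,g(\lambda^{-1/3}X).
\label{defect}
\end{equation}
The last step uses Eq.~(\ref{dil}) and $1/2-9/10<-1/3$. At $t=0$, therefore, $f$ obeys Eq.~(\ref{fbound}), and Eqs.~(\ref{lin}) apply to $H$. The lower bound in Eq.~(\ref{sandwich}) shows that $P\equiv P_f$ is strictly positive. We conclude that
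\begin{equation}
H(X)\simeq\cG(X),\qquad\cG(x)\equiv\Phi(x)\,P(w(x)).
\label{cG}
\end{equation}

We will use two properties of this function,
\begin{subequations}
\begin{align}
\cG(x+O(\sqrt x))&\simeq\cG(x),
\label{slow}\\
\cG(\lambda x)/\cG(x)&\simeq c\lambda x/w(x)\simeq c\lambda L\,x/\ln x .
\label{ratio}
\end{align}
\end{subequations}
The first holds because the shift changes both $\ln\Phi$ and $w$ by $o(1)$. For the second, $w(\lambda x)=w+1-1/(Lw)+O(w^{-2})$. The periodic factor thus cancels, and $\ln\Phi$ increases by $L(w+1)+o(1)$.

By Eq.~(\ref{slow}), $\cG(\ln(1/\omega))$ is a slowly varying function of $\omega$. Equation (\ref{static}) and Karamata's theorem \cite{BGT} then give $\Sigma(\Omega)/\Omega\simeq h(\Omega)$. Together with Eqs.~(\ref{W}) and (\ref{WH}) this yields our main result. For $2<d<4$, any $\epsilon>0$, and any $a\ge0$, every solution with $t=0$ obeys
\begin{subequations}
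\label{result}
\begin{align}
D(i\Omega\to0)&\simeq D^0\big/\cG\big(\ln(1/\Omega)\big),\\
D_s(k\to0,0)&\simeq\epsilon\,D^0\,(k/\Lambda)^{d-2}\big/\cG\big(2\ln(\Lambda/k)\big).
\end{align}
\end{subequations}
The first of these is Eq.~(\ref{main}). The parameters $\epsilon$ and $a$ enter $\cG$ only through $P$.

For an elementary form, put $l=\ln(Lcx)$ and insert $Lw=l-\ln l+(\ln l)/l+o(1/l)$ in Eq.~(\ref{Phi}). In agreement with the known result for the linear equation \cite{pantograph,DGT},
\begin{equation}
\Phi(x)\simeq{\rm const.}\times x^{\frac12+\frac{1+\ln(cL)}L}\,(\ln x)^{-1-\frac{\ln(cL)}L}\,
\exp\Big[\frac{\ln^2(x/\ln x)}{2L}\Big].
\label{elem}
\end{equation}
With $c=4/\pi^2$, the two powers in $d=3$ are $x^{-1.488}(\ln x)^{3.454}$. The log-normal expression quoted below Eq.~(\ref{g}) has the correct leading logarithm. However, it exceeds $\cG$ by a factor $\exp[(1+o(1))\ln x\,\ln\ln x/L]$, which grows faster than any power of $x$.

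\subsection{Weak disorder}
\label{sec:IIE}

For $\epsilon$ below a threshold $\epsilon_0(d)>0$ we can say more. Appendix~\ref{app:B} shows that the solution is then unique for each $t\ge0$. It also shows that $D_s^0$ increases continuously with $t$, and that
\begin{equation}
t=[1+O(\epsilon^\delta)]\,(D_s^0-D^0_{s,c})
\label{gamma}
\end{equation}
uniformly in $t$, with $D^0_{s,c}$ the critical value. This proves the statement of BKMS that the susceptibility exponent is $\gamma=1$, and it excludes logarithmic corrections of any strength to that power law.

Furthermore, Appendix~\ref{app:C} shows that one may take $X_*=X_1+2\sqrt{X_1}$, $X_-=X_1-C\sqrt{X_1}$, and $\alpha=1+1/X_1$ in Eqs.~(\ref{ineq}). Equations (\ref{sandwich}) and (\ref{static}) then determine the critical solution at \emph{all} frequencies $\omega\le1$,
\begin{equation}
(1-\delta_1)\,g\big(X;(1+\delta_1)X_1\big)\le h(\omega)\le(1+\delta_1)\,g\big(X;(1-\delta_1)X_1\big),\qquad\delta_1=C/\sqrt{X_1}.
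\label{uniform}
\end{equation}
The function $g(X;X_1)$ is a piecewise polynomial in $\ln(1/\omega)$. Its degree increases by one at each of the frequencies
\begin{equation}
\Omega_n=\exp(X_0-\lambda^nX_1),\qquad n=1,2,\dots
\label{cascade}
\end{equation}
The log-normal behavior is thus built up by an infinite sequence of crossovers.

For $X\to\infty$, Eq.~(\ref{uniform}) determines the amplitude. As shown in Appendix~\ref{app:C}, for $\epsilon\to0$
\begin{equation}
P(w)\simeq P(w;X_1)\quad\text{uniformly in }w,\qquad\frac{\max P}{\min P}\ge X_1^{\,\delta},
\label{Pweak}
\end{equation}
with $P(w;Z)$ from Eq.~(\ref{PZ}). The amplitude $P(w;0)$ of the series (\ref{g}) does not depend on $\epsilon$. Consequently, for all sufficiently weak disorder neither $P(w)$ nor $P(w)/P(w;0)$ is constant, and $D(i\Omega)\,g(\ln(1/\Omega))$ has no limit as $\Omega\to0$.

\section{Critical behavior of observables}
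\label{sec:III}

\subsection{Identification of observables}

We adopt the identifications made by BKMS. The specific heat coefficient at $T=0$ is $\gamma_C\propto1/D(0)$, and the static spin susceptibility is $\chi_s(k)\propto1/D_s(k,0)$. We define the correlation length by $\chi_s(1/\xi)=\chi_s(0)/2$, that is, by $U(\xi^{-2},0)=2t$.

We let $t\to0$ at fixed $\epsilon$ and $a$ along solutions that converge to a critical one, and $\cG$ refers to that limit. For $\epsilon<\epsilon_0$ this is no restriction, because the solution is unique. For larger $\epsilon$, every sequence of solutions with $t\to0$ has a subsequence of this kind (Appendix~\ref{app:A}).

\subsection{Correlation length, specific heat, and Wilson ratio}

Let $f_t=H-\cT H$ for $X\le\lambda Y_t$, and $f_t=0$ otherwise. By Eq.~(\ref{defect}), $f_t$ obeys Eq.~(\ref{fbound}) uniformly in $t$, and it converges pointwise to its critical counterpart. Since $\cT$ involves only smaller arguments, $H=\sum_n\cT^nf_t$ for $X\le\lambda Y_t$. Section~\ref{sec:IIC} therefore gives
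\begin{equation}
H(X)\simeq\cG(X)\qquad(t\to0,\ 1\ll X\le\lambda Y_t).
\end{equation}
By Eq.~(\ref{WH}), $W(Y)\simeq\cG(Y)$ for $1\ll Y\le Y_t$.

The condition for $\xi$ reads $e^{\theta(Y_t-Y)}=W(Y)$, with $Y=X_0+2\ln\xi$. Its root is unique because $U$ increases with $s$, and it lies at $Y=Y_t-O(\ln^2Y_t)$. With Eq.~(\ref{slow}) we find
\begin{equation}
\xi\simeq\left[\frac t\epsilon\;\cG\Big(\frac2{d-2}\ln\frac1t\Big)\right]^{-1/(d-2)}.
\label{xi}
\end{equation}

Next, $D^0/D(0)=H(\infty)$. In Eq.~(\ref{H}), the range $Y<Y_t-\sqrt{Y_t}$ contributes equally to $H(\infty)$ and to $H(\lambda Y_t)$, up to a vanishing relative error. In the remaining range the integrand is at most $\min(W,e^{\theta(Y_t-Y)})$. That range thus contributes at most $C\sqrt{Y_t}\,\cG(Y_t)$, which is negligible by Eq.~(\ref{ratio}). Hence
\begin{equation}
\frac{\gamma_C}{\gamma_C^0}=\frac{D^0}{D(0)}\simeq\cG\Big(\frac d{d-2}\ln\frac1t\Big),
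\label{gammaC}
\end{equation}
with $\gamma_C^0$ the bare value.

The homogeneity laws of BKMS give $g(\frac1{d-2}\ln\frac1t)$ in both Eq.~(\ref{xi}) and Eq.~(\ref{gammaC}). This is correct to the accuracy they claim, but by Eq.~(\ref{dil}) it misses powers of $\ln(1/t)$. In $d=3$ the missing exponents are $\ln2/\ln(3/2)\approx1.71$ for $1/\xi$ and $\ln3/\ln(3/2)\approx2.71$ for $\gamma_C$.

The arguments of $\cG$ in Eqs.~(\ref{xi}) and (\ref{gammaC}) differ by exactly the factor $\lambda$. We can therefore eliminate $\cG$ by means of Eq.~(\ref{ratio}). With Eq.~(\ref{consts}), the inverse Wilson ratio $\gamma_C/\chi_s\propto D_s/D$ obeys
\begin{equation}
\frac{D_s(0,0)}{D(0)}\simeq\frac{3\ln(d/2)}{4(4\pi)^{d/2}\,\Gamma(d/2)}\;\frac{G}{\xi^{d-2}}\;\frac{\ln\xi}{\ln\ln\xi}.
\label{wilson}
\end{equation}
This relation contains no adjustable constant. Since $P$ has dropped out, it holds for all solutions at any disorder, without passing to subsequences.

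\subsection{Density of states}

BKMS express the correction to the tunneling density of states as a one-loop integral with dressed propagators, their Eq.~(B2). At imaginary frequency $\Omega$, and up to a constant factor, it is
\begin{equation}
\cN(t,\Omega)=\int_\Omega^1d\omega\int_0^1\frac{s^\theta\,ds}{Q\,[\omega+QU(s,\omega)]},\qquad Q=s+\Sigma(\omega).
\label{N}
\end{equation}
Appendix~\ref{app:D} evaluates this integral, with the results
\begin{subequations}
\label{Nres}
\begin{align}
\cN(0,0)-\cN(0,\Omega)&\simeq\frac{\pi}{\theta\sin(2\pi/d)}\left[\frac\Omega\epsilon\;\cG\Big(\frac2d\ln\frac1\Omega\Big)\right]^{(d-2)/d},
\label{Na}\\
\cN(0,0)-\cN(t,0)&\simeq\frac{t}{c\lambda\epsilon}\;\cG\Big(\frac d{d-2}\ln\frac1t\Big)\qquad(\epsilon<\epsilon_0).
\label{Nb}
\end{align}
\end{subequations}
BKMS proposed a $t$ dependence equivalent to $\xi^{2-d}\ln\xi$, and cautioned that their solution could not confirm the logarithm. Equations (\ref{Nb}) and (\ref{wilson}) settle this point for the integral (\ref{N}). It varies as $\xi^{2-d}\ln\xi/\ln\ln\xi$.

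\subsection{Temperature dependence, and magnetization}
\label{sec:IIID}

Equations (\ref{orig}) describe neither $T>0$ nor the ordered phase. The statements in this subsection need additional scaling assumptions, taken from BKMS, and we do not claim to have proved them.

If temperature acts like a frequency, then at criticality $\gamma_C(T)\simeq\gamma_C^0\,\cG(\ln(1/T))$. By Eq.~(\ref{slow}) the proportionality factor between $T$ and $\Omega$ is immaterial.

Suppose further that the magnetization $m$ enters by giving the critical diffusion propagators a mass proportional to $m$, as in Appendix~C of BKMS. The equation of state in a field $B$ then involves $\int_0^1d\nu\,J(\Sigma(\nu),m)$. This is an average of the type (\ref{avg}), and it gives $B/m\propto t+{\rm const.}\times m^\theta/\cG(\ln(1/m))$. Hence
\begin{equation}
m(t,B=0)\propto\Big[|t|\,\cG\Big(\frac2{d-2}\ln\frac1{|t|}\Big)\Big]^{2/(d-2)},\qquad
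m(0,B)\propto\Big[B\,\cG\Big(\frac2d\ln\frac1B\Big)\Big]^{2/d}.
\end{equation}

\section{Discussion, and relation to experiment}
\label{sec:IV}

\subsection{General discussion}

Our results confirm the power laws and the leading log-normal term of Refs.~\cite{BKMS,IFS}. Beyond that order they differ from conventional scaling in two ways.

First, a single scale-dependent exponent does not suffice. The homogeneity law for the specific heat, Eq.~(3.9b) of BKMS, implies $t\gamma_C\propto\xi^{2-d}$ whatever function is substituted for $g$. Equation (\ref{wilson}) shows that this fails by the divergent factor $\ln\xi/\ln\ln\xi$. The corresponding factor in the Gaussian theory is $\ln\xi$, which was traced in Ref.~\cite{KB96} to a resonance between scale dimensions. The marginal operators weaken this factor but do not remove it.

Second, the critical amplitude is a function and not a number. The equations couple the frequency $\Omega$ to $\Omega^{2/d}$, and the solution retains a memory of where this discrete sequence of scales began. For weak disorder that starting point is $X_1$, which appears explicitly in Eq.~(\ref{Pweak}).

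The scope of the proofs should be kept in mind. They concern Eqs.~(\ref{orig}) at imaginary frequencies. That these equations capture the critical behavior of the electron system rests on the perturbative arguments of BKMS, which leave out rare-region effects and finite renormalizations. If the latter changed the ratio of the two prefactors in Eqs.~(\ref{orig}), the value of $c$ would change accordingly; our analysis of Eqs.~(\ref{eqs}) holds for every $c>0$. We have not proved uniqueness for $\epsilon\ge\epsilon_0$, and we have not treated the conductivity or the relaxation rates.

\subsection{Experimental consequences}

The asymptotic formulas require $w\gg1$, and $w$ grows only like $\ln\ln(1/\Omega)$. We thus agree with Ref.~\cite{KB14} that the asymptotic region is out of experimental reach. The periodic modulation is a matter of principle only.

The uniform solution (\ref{uniform}) indicates what precedes the asymptotic region at weak disorder. For $d=3$ and $a$ of order one, Eq.~(\ref{cascade}) gives $\Omega_1\sim\epsilon^4$, $\Omega_2\sim\epsilon^7$, and $\Omega_3\sim\epsilon^{23/2}$, to leading order in the exponents. Above $\Omega_1$ the heat diffusion coefficient is essentially unrenormalized. Between $\Omega_1$ and $\Omega_2$ one has
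\begin{equation}
h(\omega)\approx1+\frac4{\pi^2}\ln\frac{\Omega_1}\omega .
\end{equation}
The simple logarithm of the Gaussian theory \cite{KB96} is therefore the correct behavior in a parametrically wide window, and its coefficient does not depend on the disorder.

For strong disorder, Ref.~\cite{KB14} found that $g(\ln\xi)$ reproduces the numerically determined effective exponent of $\gamma_C$ if one takes $c(3)\approx1.4$. By Eq.~(\ref{gammaC}) the proper argument is $3\ln\xi$, so the number to compare with is $3c=12/\pi^2\approx1.22$. The two are close, although a pre-asymptotic fit cannot test an asymptotic result.

\subsection{Conclusion}

The integral equations for the disordered itinerant quantum ferromagnet have been solved up to factors that tend to one at the transition. The diffusion coefficients, the correlation length, and the specific heat coefficient are all given by one function $\cG$, evaluated at different arguments. This function is the product of a universal factor, now known in closed form, and a periodic amplitude that is explicit for weak disorder.

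\appendix

\section{A priori bounds, and existence}
\label{app:A}

Let $\cF$ be the map that takes $h$ to $U$ by Eq.~(\ref{eqU}), and $U$ to the right-hand side of Eq.~(\ref{eqh}). Put $\zeta_n=\mu/\lambda^{n+1}$. We will construct constants $A_n\ge2$ such that
\begin{equation}
s\,[U(s,\omega)-t]\ge\epsilon\,s^{\lambda(1+\zeta_n)}/A_n\qquad(n=0,1,\dots).
\label{A1}
\end{equation}
With $v=s^\lambda$, this implies $\cF h\le h_n$ and $H\le h_n$, where
\begin{equation}
h_n(\omega)=1+c\epsilon\int_0^1\frac{dv}{\omega+\epsilon v^{1+\zeta_n}/A_n}
\le1+c\Big(1+\frac1{\zeta_n}\Big)\frac\epsilon\omega\Big(\frac{A_n\omega}\epsilon\Big)^{1/(1+\zeta_n)}.
\label{A2}
\end{equation}

The function $J(S,E)$ decreases with $S$ and increases with $E$. If $\Sigma(\nu_0)\le S$ for some $\nu_0\le1$ and $S\ge s$, the range $\nu<\nu_0$ in Eq.~(\ref{eqU}) therefore gives
\begin{equation}
U(s,\omega)-t\ge\epsilon\,\nu_0\,s\,S^{-1-\mu}/C .
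\label{A3}
\end{equation}

Suppose that $h\le h_0$. Integration gives $\Sigma(1)\le C\ln A_0$. Equation (\ref{A3}) with $\nu_0=1$ then yields $s(U-t)\ge\epsilon s^2/(C\ln^2A_0)$. Since $\lambda(1+\zeta_0)=2$, this implies Eq.~(\ref{A1}) for $n=0$ if $A_0$ is large.

Suppose next that $h\le h_n$. Equation (\ref{A2}) gives
\begin{equation}
\Sigma(\nu)\le(C/\zeta_n)\,(A_n\nu)^{1/(1+\zeta_n)}\qquad(\nu\le1).
\label{A4}
\end{equation}
We use Eq.~(\ref{A3}) with $S=s$ and $\nu_0=(\zeta_ns/C)^{1+\zeta_n}/A_n$. Since $\lambda+\zeta_n=\lambda(1+\zeta_{n+1})$, we obtain Eq.~(\ref{A1}) for $n+1$, with $A_{n+1}=CA_n/\zeta_n^2$.

It follows that $\cF$ maps into itself the set $\cS$ of continuous functions on $(0,\infty)$ that obey $1\le h\le h_n$ for all $n$. Moreover, every solution lies in $\cS$. Indeed, with $S=\Sigma(1)$, Eq.~(\ref{A3}) gives $sU\ge\epsilon s^2/(CS^2)$. Equation (\ref{eqh}) then gives $S\le C\ln(CS^2)$, so that $S\le C$. Hence $h\le h_0$ for large $A_0$, and the induction applies.

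The recursion gives $\ln A_n\le C(1+n^2)$. By Eqs.~(\ref{A1}), (\ref{A2}), and (\ref{A4}), each of the three logarithms in Eq.~(\ref{apriori}) is at most $C(1+n^2)+C\lambda^{-n}X$. Choosing $n$ as the integer part of $\ln X/L$ proves Eq.~(\ref{apriori}).

For existence, let $h\in\cS$ and $|\omega-\omega'|\le1$. For every $\eta>0$, Eq.~(\ref{A2}) shows that $|\Sigma(\nu+\omega)-\Sigma(\nu+\omega')|\le\Delta\equiv C_\eta|\omega-\omega'|^{1-\eta}$. Since $\Sigma(\nu)\ge\nu$,
\begin{equation}
|U(s,\omega)-U(s,\omega')|\le\epsilon b\int_0^\infty d\nu\,J(\nu,\Delta)\le C_\eta\,\epsilon\,|\omega-\omega'|^{\theta(1-\eta)}.
\label{A5}
\end{equation}
The functions $\cF h$ are thus equicontinuous on compact subsets of $(0,\infty)$, uniformly in $t$. They form a relatively compact set in the topology of locally uniform convergence. The set $\cS$ is closed and convex, and $\cF$ is jointly continuous in $h$ and $t$ by dominated convergence. The Schauder--Tychonoff theorem \cite{ST} provides a fixed point. Compactness and continuity also show that any sequence of solutions with $t\to0$ has a subsequence that converges to a solution with $t=0$.

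\section{Frequency dependence of $D_s$, and uniqueness}
\label{app:B}

Fix $\kappa$ with $\theta/\lambda<\kappa<\theta$. Consider two functions $U$ that obey Eq.~(\ref{A1}) and differ by $\Delta U$. In the difference of the two integrals (\ref{eqh}) we bound each denominator from below by $\omega^{\kappa/2}(sU)^{1-\kappa/2}$. This gives
\begin{equation}
|\Delta(\cF h)(\omega)|\le C\epsilon^{\kappa-1}\omega^{-\kappa}\sup_s|\Delta U(s,\omega)| .
\label{B1}
\end{equation}
The constant contains $\int_0^1ds\,s^{\lambda-\lambda(1+\zeta_n)(2-\kappa)}$, which is finite for large $n$ because $\kappa\lambda>\theta$.

We first apply this to $U(s,\omega)\ge U(s,0)$. With Eq.~(\ref{A5}) we obtain $0\le H-h\le C\epsilon^\kappa\omega^{\theta(1-\eta)-\kappa}$. For small $\eta$ this is Eq.~(\ref{static}).

Now let two elements of $\cS$ differ by $\Delta h$, and define $\|\Delta h\|=\sup_\omega\omega^\kappa|\Delta h(\omega)|$. The set $\cS$ is complete in this metric. Since $h\ge1$, the relative changes of $\Sigma(\nu)$ and of $E$ are at most $C\nu^{-\kappa}\|\Delta h\|$, everywhere on the segment that joins the two functions. From $J=\mu\int_0^E(S+E')^{-1-\mu}dE'$ we have
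\begin{equation}
|S\,\partial_SJ|\le2J,\qquad0\le E\,\partial_EJ\le J,\qquad J(\Sigma(\nu),E)\le\min(\nu^{-\mu},E\nu^{-1-\mu}).
\end{equation}
Also, $E\le s+C\sqrt\omega$ for $\omega\le1$. The integral of $\nu^{-\kappa}J$ converges because $\kappa<\theta$, and we find
\begin{equation}
|\Delta U(s,\omega)-\Delta t|\le C\epsilon\,\|\Delta h\|\,\min(1,s+\sqrt\omega)^{\theta-\kappa}.
\label{B2}
\end{equation}

Equations (\ref{B1}) and (\ref{B2}) combine to
\begin{equation}
\|\Delta(\cF h)\|\le C\epsilon^{\kappa-1}|\Delta t|+C\epsilon^\kappa\|\Delta h\| .
\end{equation}
For small $\epsilon$, therefore, $\cF$ is a contraction and the solution is unique. Solutions at different $t$ obey
\begin{equation}
\|\Delta h\|\le C\epsilon^{\kappa-1}|\Delta t| .
\label{B3}
\end{equation}
The last term in Eq.~(\ref{bare}) then changes by at most $C\epsilon\|\Delta h\|\int_0^1\nu^{-\mu-\kappa}d\nu\le C\epsilon^\kappa|\Delta t|$. This proves Eq.~(\ref{gamma}).

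\section{Estimates for weak disorder}
\label{app:C}

For small $\epsilon$ both $X_0$ and $X_1$ are large, and $X_*=X_1+2\sqrt{X_1}$ is admissible. We need to bound the contribution $I(X)$ of the range $Y<X_*$ to Eq.~(\ref{H}). The integrand is at most $\min(W,e^{X-\lambda Y})$.

In Eq.~(\ref{avg}) we keep the first term and the range $1/2<\sigma<1$. With Eq.~(\ref{window}) and $(1+a/\epsilon)s^\mu=e^{\mu(X_1-Y)}$ this gives
\begin{equation}
W(Y)\le C\,H(Y+\sqrt Y)\,\min\big(1,e^{\mu(Y-X_1)}\big).
\label{C1}
\end{equation}
Consider first $X=\sqrt\lambda\,X_1$, and split the integral (\ref{H}) at $Y=\lambda^{-1/4}X_1$. Below this point we use Eqs.~(\ref{C1}) and (\ref{apriori}), and above it the bound $e^{X-\lambda Y}$. Both parts are exponentially small in $X_1$, so $H(\sqrt\lambda\,X_1)\le2$.

For $Y\le X_*$ the factor $H$ in Eq.~(\ref{C1}) can thus be dropped, and $I(X)\le C\sqrt{X_1}$ for all $X$. If $X/\lambda\le X_1-\sqrt{X_1}$, a split at $Y=X_1-\sqrt{X_1}/2$ gives the stronger bound $I\le Ce^{-\delta\sqrt{X_1}}$. Otherwise $X/\lambda+2\sqrt X>X_1$. Since $H\ge1$, we can then absorb $I$ by extending the integral in Eq.~(\ref{upper}) down to $X_-=X_1-C\sqrt{X_1}$. In both cases Eq.~(\ref{upper}) holds with $\alpha=1+1/X_1$, which proves Eq.~(\ref{uniform}).

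We turn to the amplitude. The summand in Eq.~(\ref{PZ}) is largest at $j_0=1/2-p$, where $p\lambda^p=c\sqrt\lambda\,Z$. Thus $p\simeq\ln Z/L$. With $v=j-j_0$, and up to a factor independent of $w$,
\begin{equation}
P(w;Z)\propto\sum_{v\in\mathbb Z-w-j_0}\exp[-Lv^2/2-p\,\varphi(v)],\qquad\varphi(v)=\lambda^v-1-Lv .
\label{C2}
\end{equation}
The function $\varphi$ is convex and vanishes only at $v=0$. If the $v$ are integers, the sum is at least one. If they are half-integers, it is at most $Ce^{-\delta p}$. The ratio of the maximum to the minimum of $P(w;Z)$ therefore exceeds a positive power of $Z$ for large $Z$.

By Eq.~(\ref{uniform}), $P(w)$ lies between the two functions $(1\mp\delta_1)P(w;(1\pm\delta_1)X_1)$. Replacing $Z=X_1$ by $(1\pm\delta_1)X_1$ multiplies the terms in Eq.~(\ref{C2}) by $\exp(\mp\delta_1p\lambda^v)$. Since $\delta_1p\to0$, this factor tends to one uniformly for $v\le2$. For $v>2$ we have $\varphi(v)-\varphi(1)\ge\delta\lambda^v$. With or without the factor, the sum of these terms is thus negligible compared to the term with $0\le v<1$. This proves Eq.~(\ref{Pweak}).

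\section{The density of states}
\label{app:D}

Here $\epsilon$ and $a$ are fixed, and $U_c(s)$ denotes $U(s,0)$ at $t=0$. In the region $\omega<s^{\sqrt\lambda}$, Eqs.~(\ref{A1}), (\ref{A4}), and (\ref{A5}) give
\begin{equation}
Q=s\,[1+O(s^\delta)],\qquad U(s,\omega)=U(s,0)\,[1+O(s^\delta)].
\label{D1}
\end{equation}

Let $t=0$. The range $s<\omega^{1/\sqrt\lambda}$ contributes $O(\omega^{\theta/\sqrt\lambda-1})$ to the inner integral in Eq.~(\ref{N}), which is negligible compared to $\omega^{\theta/\lambda-1}$. In the remaining range we use Eqs.~(\ref{D1}) and (\ref{result}). We rescale $s=s_\omega v$, with $s_\omega^\lambda=(\omega/\epsilon)\,\cG(\lambda^{-1}\ln(1/\omega))$. Potter's bound \cite{BGT} justifies dominated convergence, and the inner integral becomes asymptotically
\begin{equation}
\frac{s_\omega^\theta}\omega\int_0^\infty\frac{v^{\theta-1}dv}{1+v^\lambda}=\frac{\pi}{\lambda\sin(\pi/\lambda)}\,\frac{s_\omega^\theta}{\omega}.
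\end{equation}
Integration over $0<\omega<\Omega$ by Karamata's theorem gives Eq.~(\ref{Na}).

Now let $\Omega=0$ and $\epsilon<\epsilon_0$, and compare $t>0$ with $t=0$. By Eq.~(\ref{B3}), $Q$ changes by at most $Ct\omega^{1-\kappa}$. The derivative of $1/[Q(\omega+QU)]$ with respect to $Q$ is at most $2/[\omega(s+\omega)^2]$ in modulus. The resulting change of $\cN$ is at most $Ct\int_0^1\omega^{\theta-1-\kappa}d\omega=O(t)$.

The change $\Delta U$ of $U$ contributes
\begin{equation}
-\int_0^1d\omega\int_0^1ds\;\frac{s^\theta\,\Delta U}{(\omega+QU)\,(\omega+QU+Q\Delta U)} .
\end{equation}
The region $\omega>s^{\sqrt\lambda}$ gives at most $Ct\int_0^1s^{\theta-\sqrt\lambda}ds=O(t)$. In the complementary region Eq.~(\ref{D1}) holds, and $\Delta U=t\,[1+O(s^\delta)]$ by Eqs.~(\ref{B2}) and (\ref{B3}). The relative errors $O(s^\delta)$ contribute $O(t)$, since $\int_0^1s^{\theta-1+\delta}ds/U_c(s)$ converges by Eq.~(\ref{A1}). Extending the frequency integral to infinity again costs $O(t)$. We are left with
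\begin{equation}
\cN(0,0)-\cN(t,0)=\int_0^tdt'\int_0^1\frac{s^{\theta-1}\,ds}{t'+U_c(s)}+O(t).
\end{equation}
By Eqs.~(\ref{eqh}) and (\ref{B2}), the inner integral equals $h(0)/(c\lambda\epsilon)+O(1)$, with $h$ the solution at $t'$. Equation (\ref{gammaC}) and Karamata's theorem then give Eq.~(\ref{Nb}).

\end{document}
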